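# A short proof that a metrically universal separable abelian group exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doucha proved that there is a separable abelian group with an invariant metric that contains an isometrically isomorphic copy of every such group. We give a short, self-contained proof. With a suitable weight, one separable metric space of seminorms encodes all these groups. We glue a dense sequence of these seminorms along a countable tree and take the completion.

## 1. Introduction

**Theorem** (Doucha [2, Theorem 0.1]). *There is a complete separable abelian group $\mathbb G$ with an invariant metric such that every separable abelian group with an invariant metric is isometrically isomorphic to a subgroup of $\mathbb G$.*

The groups to be embedded may be unbounded or incomplete, and may have torsion.

### Previous results

Shkarin [7] constructed a topologically universal separable metrizable abelian group and asked whether a metrically universal one exists. Niemiec [6] studied Shkarin's group further and proved isometric universality for restricted classes. These are the groups of a fixed finite exponent, and the groups in which $d(nx,0)/n\to0$ for every $x$. None of these classes contains $\mathbb Z$ with its usual metric.

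Doucha [2] answered Shkarin's question by completing a Fraïssé limit of groups $\mathbb Z^n$ with finitely generated rational metrics. He later adapted the method to non-abelian groups with bounded bi-invariant metrics [3]. The proof in [2] is the only earlier proof of the Theorem that I know.

### What is new

The contribution of this paper is the proof. Doucha approximates a given group one finite rank at a time. We instead approximate an entire dense subgroup at once. The new observation that permits this is Lemma 1: the relevant seminorms on the free abelian group of *infinite* rank form a separable space, provided that errors are measured against a weight that grows faster than the norms of the generators.

No embedding then has to be extended from one rank to the next, and the approximating seminorms need not have any special form. The table compares the two proofs, using the numbering of the arXiv version of [2].

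| Step in [2] | Here |
|---|---|
| Katětov extensions and a supergroup with a dense free subgroup (2.1, 2.2) | Not needed: we pull the norm back to a seminorm |
| Finitely generated metrics, their amalgamation, and Fraïssé's theorem (Section 1, 2.4) | Not needed |
| Approximation by finitely generated metrics, then by rational ones (3.2–3.5) | One inequality (Lemma 1) |
| Rank-by-rank embedding, with its consistency checks (3.6, 3.7) | One formula (Lemma 2) and a Cauchy sequence |

Several ingredients are borrowed. Our distance $D$ is a weighted, infinite-rank version of Doucha's distance between metrics on $\mathbb Z^n$, whose separability he proved. He also obtains embeddings as limits of approximate embeddings. The proof of Lemma 1 adapts the division-with-remainder argument of Fekete's subadditivity lemma [4]. Lemma 2 is a group version of a lemma of Kubiś and Solecki [5, Lemma 2.1], with the infimum formula used in [1, Lemma 3.1]. None of these results is assumed below.

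## 2. Notation

A *seminorm* on an abelian group $A$ is a function $p:A\to[0,\infty)$ satisfying
$$p(0)=0,\qquad p(-x)=p(x),\qquad p(x+y)\le p(x)+p(y).$$
It is a *norm* if it vanishes only at $0$. Invariant metrics correspond to norms through $d(x,y)=p(x-y)$. The *completion* of a seminormed group is obtained by factoring out the elements of seminorm zero and then completing. It is a complete normed abelian group.

Let $V$ be the real vector space of finitely supported sequences $(x_i)_{i\ge1}$. Let $F\subset V$ be the subgroup of integer sequences, which is free abelian on the unit vectors $e_1,e_2,\dots$. Define two vector space norms on $V$:
$$b(x)=\sum_i i\,|x_i|,\qquad w(x)=\sum_i i^2\,|x_i|.$$
We use two facts about them.

**(a)** *For each $R$, only finitely many $x\in F$ satisfy $w(x)\le R$.* Indeed, such an $x$ has $|x_i|\le R$ for all $i$, and $x_i=0$ when $i^2>R$.

**(b)** *The set $\{x\in V:w(x)\le1\}$ is totally bounded with respect to $b$.* Indeed, deleting all coordinates after the $n$th moves each point of this set by at most $1/n$ in the norm $b$, and maps the set into a bounded subset of $\mathbb R^n$.

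Let $K$ be the set of seminorms $p$ on $F$ with $p(e_i)\le i$ for all $i$. Every $p\in K$ satisfies $0\le p\le b\le w$ on $F$. Therefore
$$D(p,q)=\sup_{x\in F\setminus\{0\}}\frac{|p(x)-q(x)|}{w(x)}$$
is a metric on $K$, bounded by $1$.

A homomorphism $u$ from $F$ to a seminormed group *realizes* $p$ if $\|ux\|=p(x)$ for all $x\in F$.

## 3. Two lemmas

**Lemma 1.** *The metric space $(K,D)$ is separable.*

*Proof.* Put $X=F\setminus\{0\}$. For $x\in X$ and $p\in K$, write $\hat x=x/w(x)$ and $\hat p(x)=p(x)/w(x)$. The map $p\mapsto\hat p$ embeds $K$ isometrically in $\ell^\infty(X)$.

Given $a,x\in X$, let $t=w(x)/w(a)$ and $m=\lfloor t\rfloor$. Then
$$p(x)\le m\,p(a)+b(x-ma)\le t\,p(a)+b(x-ta)+b(a).$$
Dividing by $w(x)$ gives
$$\hat p(x)\le \hat p(a)+b(\hat x-\hat a)+\frac{b(a)}{w(x)}.\tag{1}$$

Fix $\varepsilon>0$. By (b), we can partition $X$ into finitely many nonempty cells so that $b(\hat x-\hat a)\le\varepsilon$ whenever $x$ and $a$ lie in the same cell. Let $\Phi_\varepsilon$ be the set of functions $X\to\mathbb Q$ that are constant on each cell apart from finitely many points. This is a countable subset of $\ell^\infty(X)$.

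Let $p\in K$, let $C$ be a cell, and put $\lambda=\inf_C\hat p$. Choose $a\in C$ with $\hat p(a)\le\lambda+\varepsilon$. By (a), the last term of (1) is at most $\varepsilon$ for all but finitely many $x$. Hence
$$\lambda\le\hat p(x)\le\lambda+3\varepsilon\qquad\text{for all but finitely many }x\in C.$$
Approximate these values by a single rational number in $[\lambda,\lambda+3\varepsilon]$, and approximate the exceptional values by rationals individually. Doing this in every cell gives an element of $\Phi_\varepsilon$ within $3\varepsilon$ of $\hat p$.

Thus the image of $K$ lies in the closure of the countable set $\bigcup_{k\ge1}\Phi_{1/k}$. A subspace of a separable metric space is separable. ∎

**Lemma 2.** *Let $p,q\in K$, let $A$ be a seminormed abelian group, and let $u:F\to A$ realize $p$. Then the seminorm of $A$ extends to $A\oplus F$ in such a way that the inclusion $v:F\to A\oplus F$ realizes $q$ and*
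$$\|vx-ux\|\le D(p,q)\,w(x)\qquad(x\in F).$$

*Proof.* Put $\delta=D(p,q)$, so that $p\le q+\delta w$ and $q\le p+\delta w$. For $g\in A$ and $x\in F$, define
$$N(g,x)=\inf_{y\in F}\Big(\|g+uy\|+q(x-y)+\delta w(y)\Big).$$
The expression in parentheses is a seminorm in the triple $(g,x,y)$, so $N$ is a seminorm on $A\oplus F$. For every $y\in F$,
$$\begin{aligned}
\|g+uy\|+q(-y)+\delta w(y)&\ \ge\ \|g+uy\|+\|uy\|\ \ge\ \|g\|,\\
\|uy\|+q(x-y)+\delta w(y)&\ \ge\ q(y)+q(x-y)\ \ge\ q(x).
\end{aligned}$$
Both lines are equalities when $y=0$. Hence $N(g,0)=\|g\|$ and $N(0,x)=q(x)$. Finally, taking $y=x$ gives $N(-ux,x)\le\delta w(x)$. ∎

## 4. Proof of the Theorem

**Step 1: the group.** By Lemma 1, choose a dense sequence $r_0,r_1,\dots$ in $K$. We construct countable seminormed groups $A_0\subset A_1\subset\cdots$, each seminorm extending the previous one, together with homomorphisms $u_n:F\to A_n$ realizing seminorms $q_n\in K$.

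Start with $A_0=\{0\}$, $u_0=0$ and $q_0=0$. For $n\ge1$, write uniquely
$$n=2^m(2j+1),\qquad m,j\ge0,$$
and put $q_n=r_j$. Since $m<n$, we may apply Lemma 2 to $u_m:F\to A_{n-1}$, with $p=q_m$ and $q=q_n$. We obtain $A_n=A_{n-1}\oplus F$ and a homomorphism $u_n$ realizing $q_n$ such that
$$\|u_nx-u_mx\|\le D(q_m,q_n)\,w(x)\qquad(x\in F).\tag{2}$$
Thus the copies of $F$ are glued along a tree in which each vertex $m$ has one child for each $r_j$.

Let $\mathbb G$ be the completion of the countable seminormed group $\bigcup_n A_n$. It is a complete separable normed abelian group. We now regard each $u_n$ as a map into $\mathbb G$.

**Step 2: every $p\in K$ is realized in $\mathbb G$.** For each $k\ge1$, choose $j_k$ with $D(r_{j_k},p)\le2^{-k}$. Define
$$n_0=0,\qquad n_k=2^{n_{k-1}}(2j_k+1).$$
Then $D(q_{n_k},p)\le2^{-k}$ for all $k\ge0$, where the case $k=0$ holds because $D\le1$. By (2),
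$$\|u_{n_k}x-u_{n_{k-1}}x\|\le3\cdot2^{-k}\,w(x)\qquad(k\ge1,\ x\in F).$$
So the limit $ux=\lim_k u_{n_k}x$ exists in $\mathbb G$ for every $x\in F$. The map $u$ is a homomorphism, and
$$\|ux\|=\lim_k q_{n_k}(x)=p(x).$$

**Step 3: universality.** Let $H$ be a separable normed abelian group, with dense sequence $h_1,h_2,\dots$. Choose positive integers $i_1<i_2<\cdots$ with $i_k\ge\|h_k\|$. Define a homomorphism $\pi:F\to H$ by sending $e_{i_k}$ to $h_k$ and all other $e_i$ to $0$. Then $\pi(F)$ is dense in $H$, and the seminorm $p(x)=\|\pi x\|$ belongs to $K$.

By Step 2, some $u:F\to\mathbb G$ realizes $p$. Therefore
$$\|ux-uy\|=\|\pi x-\pi y\|\qquad(x,y\in F),$$
so $\pi x\mapsto ux$ is a well-defined isometric homomorphism $\pi(F)\to\mathbb G$. Since $\mathbb G$ is complete, it extends by continuity to an isometric homomorphism $H\to\mathbb G$. This is an isometric isomorphism of $H$ onto a subgroup of $\mathbb G$. ∎

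## 5. Remarks

1. The gap between the weights $b$ and $w$ is what makes infinite rank possible. If $D$ were defined using $b$, the seminorms $p_S(x)=\sum_{i\in S}i|x_i|$, for $S\subset\{1,2,\dots\}$, would be uncountably many points of $K$ at mutual distance $1$.

2. Separately from his main theorem, Doucha [2] shows that his group is isometric to the Urysohn space, and he treats certain uncountable densities. We do not reprove these results, and we do not claim that our group is isometrically isomorphic to his.
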